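\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
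\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dett}{\operatorname{det}_2}

\title{Exact Asymptotics of Propagation of Chaos for Mean-Field Diffusions and the Viscous Vortex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharp estimates for the propagation of chaos bound the relative entropy between the law of $k$ out of $N$ interacting diffusions and the limiting product law by a multiple of $(k/N)^2$. We determine the leading term of this entropy, uniformly over the whole range $1\le k\le N$. It is given by the Carleman--Fredholm log-determinant of a pair correlation operator, together with a one-particle bias that matters only for bounded $k$. We also find the limit of the total variation distance when $k$ is proportional to $N$. The results hold on the torus, at every fixed time and every positive viscosity, for all bounded measurable interactions and for the vortex approximation of the two-dimensional Navier--Stokes equation. The main step is an $L^2$ bound of the form $(Cj/N)^{j/2}$ on the $j$-particle correlation function, valid for all $j\le N$.
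\end{abstract}

\section{Introduction}

Systems of weakly interacting diffusions are a basic model in kinetic theory, fluid mechanics and the study of synchronization \cite{sznitman91}. Given a kernel $K:\T^d\times\T^d\to\R^d$ on the torus $\T^d=(\R/\mathbb Z)^d$ and a viscosity $\nu>0$, the $N$-particle system is
\begin{equation}\label{eq:sde}
\mathrm dX^i_t=\frac1{N-1}\sum_{l\ne i}K(X^i_t,X^l_t)\dd t+\sqrt{2\nu}\dd B^i_t,\qquad 1\le i\le N,
\end{equation}
where the $B^i$ are independent Brownian motions and the initial positions are i.i.d.\ with density $\rho_0$. Its mean-field limit is the McKean--Vlasov equation
\begin{equation}\label{eq:mv}
\partial_t\rho_t=\nu\Delta\rho_t-\dv(v_t\rho_t),\qquad v_t(x):=\int K(x,y)\rho_t(y)\dd y .
\end{equation}
Let $F_{N,k}(t)$ be the density of $(X^1_t,\ldots,X^k_t)$. Propagation of chaos means that $F_{N,k}(t)$ is close to $\rho_t^{\otimes k}$. Two standard measures of the error are
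\[
H_{N,k}(t):=\int F_{N,k}(t)\log\frac{F_{N,k}(t)}{\rho_t^{\otimes k}}
\qquad\text{and}\qquad
\TV_{N,k}(t):=\frac12\int\bigl|F_{N,k}(t)-\rho_t^{\otimes k}\bigr| .
\]

Jabin and Wang \cite{jw} proved that $H_{N,N}(t)=O(1)$ for a large class of kernels, including the Biot--Savart kernel. By subadditivity this gives $H_{N,k}(t)=O(k/N)$. Lacker \cite{lacker} discovered that for bounded kernels, among others, one has the better bound $H_{N,k}(t)=O(k^2/N^2)$, and showed by a Gaussian example that it cannot be improved in general. These bounds leave open the actual size of the error. For instance, they do not say whether $H_{N,N}(t)$ converges, or what the law of a positive fraction of the particles looks like in total variation. We answer these questions for the following two models.

\begin{defn}\label{def:models}
In the \emph{bounded model} \textnormal{(B)}, $d\ge1$, the kernel $K$ is bounded and Borel measurable, and $\rho_0$ and $1/\rho_0$ are bounded. In the \emph{viscous vortex model} \textnormal{(V)}, $d=2$, the density $\rho_0$ is smooth and positive, and $K(x,y)=S(x-y)$. Here $S=-\nabla^\perp G$ is the Biot--Savart kernel, with $-\Delta G=\delta_0-1$ on $\T^2$.
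\end{defn}

In model (V), $S(x)-x^\perp/(2\pi|x|^2)$ is smooth near the origin, so $S$ is not square integrable, and \eqref{eq:mv} is the Navier--Stokes equation in vorticity form.

The answer is expressed through two linear equations. Put $\bar K(x,y):=K(x,y)-v_t(x)$, and define the linearization of \eqref{eq:mv} and a source term by
\begin{align*}
\cL g&:=\nu\Delta g-\dv\Bigl(v_tg+\rho_t\int K(\cdot,y)g(y)\dd y\Bigr),\\
\mathfrak s_t(x,y)&:=-\dv_x\bigl(\bar K(x,y)\rho_t(x)\rho_t(y)\bigr)-\dv_y\bigl(\bar K(y,x)\rho_t(x)\rho_t(y)\bigr).
\end{align*}
The pair correlation $\gamma_t(x,y)$ and the bias $\beta_t(x)$ are the solutions of
\begin{equation}\label{eq:gamma}
\partial_t\gamma_t=(\cL_x+\cL_y)\gamma_t+\mathfrak s_t,\qquad
\partial_t\beta_t=\cL\beta_t-\dv\int K(\cdot,y)\gamma_t(\cdot,y)\dd y,
\end{equation}
with $\gamma_0=0$ and $\beta_0=0$. Let $L^2_0(\rho_t)$ be the space of functions in $L^2(\rho_t)$ with mean zero. On this space, define the symmetric Hilbert--Schmidt operator
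\[
(\cC_t\varphi)(x):=\frac1{\rho_t(x)}\int\gamma_t(x,y)\varphi(y)\dd y .
\]
Denote its eigenvalues by $\lambda_1,\lambda_2,\ldots$, and write $\dett(I+\alpha\cC_t):=\prod_n(1+\alpha\lambda_n)e^{-\alpha\lambda_n}$.

\begin{theorem}\label{thm:main}
Consider model \textnormal{(B)} or \textnormal{(V)}, and fix $\nu>0$ and $t>0$. Then $\lambda_n>-1$ for all $n$, and the following hold as $N\to\infty$.
\begin{enumerate}
\item[(i)] Uniformly over $1\le k\le N$,
\[
H_{N,k}(t)=-\frac{k-1}{2k}\log\dett\Bigl(I+\frac kN\,\cC_t\Bigr)+\frac{k}{2N^2}\int\frac{\beta_t^2}{\rho_t}+o\Bigl(\frac{k^2}{N^2}\Bigr).
\]
\item[(ii)] If $k/N\to\alpha\in(0,1]$, then $\TV_{N,k}(t)$ converges to the total variation distance between $\bigotimes_n\cN(0,1+\alpha\lambda_n)$ and $\bigotimes_n\cN(0,1)$.
\item[(iii)] If $k\to\infty$ and $k/N\to0$, then, with $\xi_1,\xi_2,\ldots$ i.i.d.\ standard Gaussian,
\[
\frac Nk\,\TV_{N,k}(t)\rightarrow\frac14\,\E\Bigl|\sum_n\lambda_n(\xi_n^2-1)\Bigr| .
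\]
\end{enumerate}
\end{theorem}

In particular, the entropy bounded by Jabin and Wang converges:
\[
H_{N,N}(t)\rightarrow-\tfrac12\log\dett(I+\cC_t).
\]
For the vortex model, the theorem gives matching lower bounds whenever the initial density is not uniform. If it is uniform, the particles are independent at every fixed time.

\begin{corollary}\label{cor:vortex}
In model \textnormal{(V)}, suppose that $\rho_0$ is not constant. For every $t$ in an open dense subset of $(0,\infty)$, there are constants $c_t,c_t'>0$ such that
\[
c_t\,\frac{k^2}{N^2}\le H_{N,k}(t)\le c_t'\,\frac{k^2}{N^2}
\]
for all large $N$ and all $2\le k\le N$. For these $t$, we have $\TV_{N,k}(t)\to0$ if and only if $k=o(N)$.
\end{corollary}

For the noisy Kuramoto model started from the incoherent state, the limits are elementary functions.

\begin{corollary}\label{cor:kuramoto}
Let $d=1$, $\rho_0\equiv1$ and $K(x,y)=-4\pi J\sin(2\pi(x-y))$ with $J>0$. For $t>0$, put $\lambda:=8\pi^2J\int_0^te^{-8\pi^2(\nu-J)s}\dd s$. If $k/N\to\alpha\in(0,1]$, then
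\[
H_{N,k}(t)\rightarrow\alpha\lambda-\log(1+\alpha\lambda)
\qquad\text{and}\qquad
\TV_{N,k}(t)\rightarrow\alpha\lambda\,(1+\alpha\lambda)^{-1-1/(\alpha\lambda)} .
\]
\end{corollary}

The closest earlier work on bounded kernels is that of Hess-Childs and Rowan \cite{hcr}, who expand $F_{N,k}$ in $L^2$, in powers of $1/N$, for $k$ up to order $N^{2/3}$. For model (B) and $k$ in that range, the leading term in Theorem~\ref{thm:main} can be read off from their expansion. Xie \cite{xie} obtained uniform-in-time correlation estimates in the same setting, and Duerinckx and Jabin \cite{dj} obtained correlation estimates for square-integrable forces. For the vortex model, qualitative propagation of chaos is due to Osada \cite{osada} and to Fournier, Hauray and Mischler \cite{fhm}. Wang, Zhao and Zhu \cite{wzz} proved a central limit theorem (CLT) for its empirical measure, and S.~Wang \cite{wang} extended Lacker's rate to it at large viscosity. A CLT yields a lower bound on $\liminf H_{N,N}$, but it does not exclude further correlations that are invisible to any fixed finite family of linear statistics. To our knowledge, Theorem~\ref{thm:main} is new for model (V) at every $k$, and for model (B) beyond the range of \cite{hcr}.

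Exact limits have mostly been obtained when the likelihood ratio has an explicit formula. On path space, Girsanov's theorem provides one for regular kernels, and its limit was found by Sznitman \cite{sznitman84} and by Shiga and Tanaka \cite{st}. For mean-field Gibbs measures, Ben Arous and Zeitouni \cite{bz} proved chaos for $k=o(N)$. Jalowy, Kabluchko, L\"owe and Marynych \cite{jklm} computed the limiting total variation distance in the Curie--Weiss model for $k\sim\alpha N$, and the critical case is treated in \cite{gls}. For Newtonian dynamics with singular forces, the recent preprints \cite{alf,tdm} establish strong chaos for growing $k$, and \cite{alf} derives it from a convergence theorem for likelihood ratios.

Our proof starts from a bound on the $N$-particle likelihood ratio in $L^p$, for some $p>1$. This controls the correlation functions of all orders in $L^p$. We upgrade the control to $L^2$ by using the dissipation in the hierarchy that they solve. These correlation functions and their hierarchy were used by Paul, Pulvirenti and Simonella \cite{pps}, and the scaling in which we pass to the limit is the one emphasized in \cite{bdj,dj}. The $L^2$ bound settles the case $k=o(N)$. For $k$ of order $N$, we add a compactness argument based on the Fisher information.

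\subsection{Preliminaries}
We fix a time horizon $T$ and use the following conventions.
\begin{enumerate}
\item Constants $C$ depend only on $K,\rho_0,\nu,d$ and $T$, unless stated otherwise. They never depend on $N$, $k$ or $j$. We often omit the time variable. The norms $\|\cdot\|_q$ refer to Lebesgue measure.

\item We write $Q_k:=\rho^{\otimes k}$ and $R_{N,k}:=F_{N,k}/Q_k$, and abbreviate $F_N:=F_{N,N}$, $R_N:=R_{N,N}$ and $H_N:=H_{N,N}$. The relative Fisher information is $I_N:=4\int|\nabla\sqrt{R_N}|^2Q_N$. For $\varphi\in L_0^2(\rho)$, we put $\eta_N(\varphi):=N^{-1/2}\sum_{i\le N}\varphi(x_i)$.

\item Let $\Pi_if:=f-\rho(x_i)\int f\dd x_i$. The correlation functions are $g_0:=1$ and
\[
g_j:=\Pi_1\cdots\Pi_jF_{N,j},\qquad u_j:=g_j/Q_j,\qquad 1\le j\le N .
\]
Each $g_j$ is symmetric and has integral zero in each variable. Hence
\begin{equation}\label{eq:hoeffding}
R_{N,k}=\sum_{A\subseteq\{1,\ldots,k\}}u_{|A|}(x_A)
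\end{equation}
is an orthogonal decomposition in $L^2(Q_k)$, namely the Hoeffding decomposition.

\item The energy class $\cE$ consists of the functions in $C([0,T];L^2)\cap L^2([0,T];H^1)$ whose time derivative lies in $L^2([0,T];H^{-1})$. We set $\|g\|_\cE^2:=\sup_t\|g\|_2^2+\int_0^T\|\nabla g\|_2^2\dd t$. All equations are understood in this class. The required regularity facts are collected in Appendix~\ref{app:A}. In particular, $C^{-1}\le\rho\le C$.
\end{enumerate}

We also need the Gaussian counterpart of $R_{N,k}$. Proposition~\ref{prop:limit} below shows that $\lambda_n>-1$. Let $\xi$ be an isonormal Gaussian process on $L^2_0(\rho_t)$, let $(f_n)$ be an orthonormal eigenbasis of $\cC_t$, and put $\xi_n:=\xi(f_n)$. For $0\le\alpha\le1$, define
\[
r_{t,\alpha}:=\prod_n(1+\alpha\lambda_n)^{-1/2}\exp\Bigl(\frac{\alpha\lambda_n\xi_n^2}{2(1+\alpha\lambda_n)}\Bigr).
\]
Since $\sum_n\lambda_n^2<\infty$, this product converges in $L^1$ by Kakutani's theorem. It is the density under which $\xi$ is centered Gaussian with covariance $I+\alpha\cC_t$. Relative entropy is additive over independent coordinates, so
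\begin{equation}\label{eq:h}
h_t(\alpha):=\E[r_{t,\alpha}\log r_{t,\alpha}]=\frac12\sum_n\bigl(\alpha\lambda_n-\log(1+\alpha\lambda_n)\bigr)=-\frac12\log\dett(I+\alpha\cC_t).
\end{equation}
The function $t\mapsto h_t(1)$ is continuous. Indeed, $\cC_t$ has the same nonzero eigenvalues as the kernel $\gamma_t/\sqrt{\rho_t\otimes\rho_t}$ on $L^2(\T^d)$. This kernel is continuous in $t$ in the Hilbert--Schmidt norm, and $\dett$ is continuous for that norm \cite[Theorem 9.2]{simon}.

\subsection{Sketch of Proof}
The argument has four steps.
\begin{enumerate}
\item \textbf{Integrability of the likelihood ratio.} We differentiate $\|R_N\|_{L^{p(t)}(Q_N)}$ along an exponent $p(t)$ that decreases towards $1$. This gives a bound that is uniform in $N$, and a time-integrated bound on $I_N$ (Proposition~\ref{prop:Lp}).

\item \textbf{Correlations of all orders.} By duality, $\|g_j\|_p^2\le C^j\binom Nj^{-1}$. A weighted energy estimate gives the same bound in $L^2$ (Theorem~\ref{thm:corr}). The estimate does not close by itself when $j$ is comparable to $N$. There we use the $L^p$ bound, through interpolation in model (B) and through a Nash-type inequality in model (V).

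\item \textbf{Gaussian structure.} The rescaled functions $N^{j/2}g_j$ converge to sums of products of $\gamma$ over pairings (Proposition~\ref{prop:limit}). When $k=o(N)$, only the terms with $|A|\le2$ in \eqref{eq:hoeffding} matter.

\item \textbf{A positive fraction of the particles.} At times when $I_N$ is bounded, $\sqrt{R_N}$ is close to a polynomial in finitely many linear statistics. This identifies the limit of $H_N$. Pinsker's inequality then identifies the limit law of $R_{N,k}$ (Proposition~\ref{prop:ratio}).
\end{enumerate}

\begin{remark}
The proof also gives $\|R_{N,k}-1\|_{L^2(Q_k)}\le Ck/N$ for $t\le T$ and $k\le N/C$; see \eqref{eq:smallk}. This extends the $L^2$ propagation of chaos of \cite{hcr} from $k$ of order $N^{2/3}$ to $k$ of order $N$, and to the vortex model. We do not obtain a rate for the error term in Theorem~\ref{thm:main} when $k$ is of order $N$, and we do not claim uniformity in time.
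\end{remark}

\subsection{AI Declaration}
This paper, including its proofs, was written by an AI system.

\section{Proof of Theorem~\ref{thm:main}}

We deduce Theorem~\ref{thm:main} from the results of Section~\ref{sec:ingredients}, whose proofs do not use the present section. We first identify the limit of the likelihood ratio of a positive fraction of the particles.

\begin{proposition}\label{prop:ratio}
Let $0<t\le T$ and $k/N\to\alpha\in(0,1]$. Then, under $Q_k$,
\[
R_{N,k}(t)\xrightarrow{\mathrm d}r_{t,\alpha}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
We first show that
\begin{equation}\label{eq:limsup}
\limsup_{N\to\infty}H_N(t)\le h_t(1).
\end{equation}
Pass to a subsequence along which $H_N(t)$ tends to its upper limit. By Proposition~\ref{prop:Lp}~(ii) and Fatou's lemma, $\liminf I_N(s)<\infty$ along this subsequence for almost every $s<t$. Fix such an $s$, and pass to a further subsequence along which $I_N(s)$ is bounded.

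The form $\int|\nabla\varphi|^2\rho_s$ on $L^2(\rho_s)$ has an orthonormal eigenbasis $e_0=1,e_1,e_2,\ldots$, with eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots$ tending to infinity. Let $E_{N,\bm m}$ be the associated orthonormal basis of symmetric functions, defined in Lemma~\ref{lem:hermite}. Write
\[
\sqrt{R_N(s)}=\sum_{\bm m}a_{N,\bm m}E_{N,\bm m},
\]
with $a_{N,\bm m}:=0$ if $\sum_nm_n>N$. Then
\[
\sum_{\bm m}a_{N,\bm m}^2=1
\qquad\text{and}\qquad
\sum_{\bm m}\Bigl(\sum_nm_n\mu_n\Bigr)a_{N,\bm m}^2=\frac{I_N(s)}4 .
\]
For each $L$, only finitely many $\bm m$ satisfy $\sum_nm_n\mu_n\le L$. Hence, along a further subsequence, $(a_{N,\bm m})_{\bm m}$ converges in $\ell^2$. Truncate the expansion and apply Lemma~\ref{lem:hermite}. We obtain a square-integrable function $\psi$ of the isonormal process on $L_0^2(\rho_s)$ such that, under $Q_N$,
\[
\bigl(R_N(s),\eta_N(e_1),\eta_N(e_2),\ldots\bigr)\xrightarrow{\mathrm d}\bigl(\psi^2,\xi(e_1),\xi(e_2),\ldots\bigr).
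\]
By Proposition~\ref{prop:Lp}~(i), both $R_N$ and $R_N\log R_N$ are uniformly integrable. Therefore, under $F_N(s)$, the sequence $(\eta_N(e_n))_n$ converges in law to $(\xi(e_n))_n$ weighted by $\psi^2$. Proposition~\ref{prop:limit}~(iii) now forces $\psi^2=r_{s,1}$, and so $H_N(s)\to h_s(1)$ along the subsequence. Proposition~\ref{prop:Lp}~(ii) gives
\[
\limsup_{N\to\infty}H_N(t)\le h_s(1)+C(t-s).
\]
Letting $s\uparrow t$ proves \eqref{eq:limsup}.

We now work at time $t$. Fix $\varepsilon>0$. There are an integer $m$ and a bounded Lipschitz function $\Phi$ on $\R^m$ such that, with $\bm\xi:=(\xi_1,\ldots,\xi_m)$,
\[
\E e^{\Phi(\bm\xi)}=1
\qquad\text{and}\qquad
\E[r_{t,1}\Phi(\bm\xi)]\ge h_t(1)-\varepsilon .
\]
To construct $\Phi$, take the logarithm of the product of the first $m$ factors of $r_{t,1}$, cut it off outside a large ball, and add a normalizing constant. Put $\bm\eta_N:=(\eta_N(f_1),\ldots,\eta_N(f_m))$ and $Z_N:=\int e^{\Phi(\bm\eta_N)}Q_N$. The classical CLT gives $Z_N\to1$. The relative entropy of $F_N$ with respect to $Z_N^{-1}e^{\Phi(\bm\eta_N)}Q_N$ equals
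\[
H_N-\int\Phi(\bm\eta_N)F_N+\log Z_N .
\]
By \eqref{eq:limsup} and Proposition~\ref{prop:limit}~(iii), its upper limit is at most $\varepsilon$. Pinsker's inequality, applied here and on the Gaussian space, yields
\begin{equation}\label{eq:pinsker}
\limsup_{N\to\infty}\bigl\|R_N-e^{\Phi(\bm\eta_N)}\bigr\|_{L^1(Q_N)}\le\sqrt{2\varepsilon},
\qquad
\E\bigl|r_{t,1}-e^{\Phi(\bm\xi)}\bigr|\le\sqrt{2\varepsilon}.
\end{equation}

It remains to integrate out $N-k$ particles. Let $\xi'$ be an independent copy of $\xi$, and set
\[
\widetilde\Phi(z):=\E\exp\Phi\bigl(z+\sqrt{1-\alpha}\,\bm\xi'\bigr).
\]
Under $Q_N$, the vector $\bm\eta_N-\sqrt{k/N}\,\bm\eta_k$ is independent of $x_1,\ldots,x_k$ and converges in law to $\sqrt{1-\alpha}\,\bm\xi'$. Since $e^\Phi$ is bounded and Lipschitz, the conditional expectation of $e^{\Phi(\bm\eta_N)}$ given $x_1,\ldots,x_k$ equals $\widetilde\Phi(\sqrt{k/N}\,\bm\eta_k)+o(1)$, uniformly. The conditional expectation of $R_N$ is $R_{N,k}$. Thus
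\[
\limsup_{N\to\infty}\bigl\|R_{N,k}-\widetilde\Phi\bigl(\sqrt{k/N}\,\bm\eta_k\bigr)\bigr\|_{L^1(Q_k)}\le\sqrt{2\varepsilon}.
\]
On the Gaussian side, weighting the law of $(\xi,\xi')$ by $r_{t,1}(\sqrt\alpha\,\xi+\sqrt{1-\alpha}\,\xi')$ makes $\xi$ Gaussian with covariance $I+\alpha\cC_t$. The conditional expectation of this weight given $\xi$ is therefore $r_{t,\alpha}$, and \eqref{eq:pinsker} gives
\[
\E\bigl|r_{t,\alpha}-\widetilde\Phi(\sqrt\alpha\,\bm\xi)\bigr|\le\sqrt{2\varepsilon}.
\]
Since $\widetilde\Phi(\sqrt{k/N}\,\bm\eta_k)\xrightarrow{\mathrm d}\widetilde\Phi(\sqrt\alpha\,\bm\xi)$ and $\varepsilon$ is arbitrary, the proposition follows.
\end{proof}

We now prove Theorem~\ref{thm:main}. The inequality $\lambda_n>-1$ is part of Proposition~\ref{prop:limit}. To obtain the uniformity in (i), it is enough to treat sequences $k=k(N)$ for which $a:=k/N$ converges to some $\alpha\in[0,1]$.

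Suppose first that $\alpha>0$. By Jensen's inequality and Proposition~\ref{prop:Lp}~(i), we have $\|R_{N,k}\|_{L^p(Q_k)}\le2$. Proposition~\ref{prop:ratio} and uniform integrability then give
\[
H_{N,k}(t)\rightarrow h_t(\alpha)
\qquad\text{and}\qquad
\TV_{N,k}(t)\rightarrow\tfrac12\E|r_{t,\alpha}-1| .
\]
In view of \eqref{eq:h}, this proves (ii), and also (i) in this case.

Suppose next that $\alpha=0$. Put $b:=\beta/\rho$, $c:=\gamma/(\rho\otimes\rho)$ and
\[
Y_k:=\frac1k\sum_{i\le k}b(x_i)+\frac1k\sum_{i<l\le k}c(x_i,x_l).
\]
By Proposition~\ref{prop:limit}~(i)--(ii), we have in $L^2$
\[
Nu_1=b+O(N^{-1/2}),\qquad Nu_2=c+O(N^{-1/2}),\qquad u_3=O(N^{-2}).
\]
By Theorem~\ref{thm:corr}, there is a constant $A_0$ with $\|u_j\|^2_{L^2(Q_j)}\le A_0^j\binom Nj^{-1}$ for all $j$. Also, $\binom kj\le a^j\binom Nj$. Hence \eqref{eq:hoeffding} gives, whenever $a\le1/(2A_0)$,
\begin{equation}\label{eq:smallk}
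\|R_{N,k}-1-aY_k\|_{L^2(Q_k)}^2
\le C\Bigl(\frac{k^2}{N^3}+\frac{k^3}{N^4}\Bigr)+\sum_{j\ge4}(A_0a)^j
\le Ca^2\Bigl(\frac1N+a^2\Bigr).
\end{equation}

The family $(Y_k^2)_{k\ge1}$ is uniformly integrable. Indeed, $b$ and $c$ can be approximated in $L^2$ by bounded functions that are centered in each variable. Lemma~\ref{lem:moment} with $q=2$ shows that the resulting change in $Y_k$ is small in $L^2$, uniformly in $k$. The same lemma with $q=4$ bounds the approximants in $L^4$. By \eqref{eq:smallk}, the squares of $(R_{N,k}-1)/a$ are uniformly integrable as well.

The function $\Psi(z):=(1+z)\log(1+z)-z$ satisfies $0\le\Psi(z)\le z^2$ for $z\ge-1$, and $\Psi(z)\sim z^2/2$ as $z\to0$. Since $H_{N,k}=\int\Psi(R_{N,k}-1)Q_k$, we conclude that
\[
\frac{H_{N,k}}{a^2}=\frac12\int Y_k^2\,Q_k+o(1)=\frac1{2k}\int\frac{\beta^2}\rho+\frac{k-1}{4k}\sum_n\lambda_n^2+o(1).
\]
As $h_t(a)=\frac{a^2}4\sum_n\lambda_n^2+O(a^3)$, this completes the proof of (i).

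Finally, suppose that $k\to\infty$. The expansion $c=\sum_n\lambda_nf_n\otimes f_n$ and Lemma~\ref{lem:hermite} give $Y_k\xrightarrow{\mathrm d}\frac12\sum_n\lambda_n(\xi_n^2-1)$. By \eqref{eq:smallk}, we have $\TV_{N,k}=\frac a2\int|Y_k|Q_k+o(a)$, and (iii) follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:vortex}]
If $\gamma_t\ne0$, then $h_t(\alpha)/\alpha^2$ is bounded above and below by positive constants on $(0,1]$, and the limit in Theorem~\ref{thm:main}~(ii) is positive. Both assertions then follow from Theorem~\ref{thm:main} and Pinsker's inequality. The set of such $t$ is open, so it suffices to show that $\gamma$ cannot vanish on an interval.

If it did, then $\mathfrak s_t=0$ for some $t$. Put $\ell:=\log\rho_t$. Since $S$ is odd and divergence free, we have $\mathfrak s_t=-(\rho_t\otimes\rho_t)\,\phi$, where
\begin{equation}\label{eq:phi}
\phi(x,y):=S(x-y)\cdot\bigl(\nabla\ell(x)-\nabla\ell(y)\bigr)-v\cdot\nabla\ell(x)-v\cdot\nabla\ell(y).
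\end{equation}
Let $y\to x$ along a unit vector $e$. The equation $\phi=0$ shows that $e^\perp\cdot\nabla^2\ell(x)e$ does not depend on $e$. Hence $\partial_{12}\ell=0$ and $\partial_{11}\ell=\partial_{22}\ell$. All nonconstant Fourier modes of $\ell$ therefore vanish, and $\rho_t\equiv1$. The function $w=\rho-1$ satisfies $|\partial_tw-\nu\Delta w|\le C|\nabla w|$. By backward uniqueness \cite{lm}, a smooth solution of this inequality that vanishes at time $t$ vanishes at all earlier times. Thus $\rho_0\equiv1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kuramoto}]
Here $\rho\equiv1$, $v=0$ and $\mathfrak s=16\pi^2J\cos(2\pi(x-y))$. The operator $\cL$ acts on $\cos2\pi x$ and $\sin2\pi x$ as multiplication by $-4\pi^2(\nu-J)$. Thus $\gamma_t=2\lambda\cos(2\pi(x-y))$, and the only nonzero eigenvalue of $\cC_t$ is $\lambda$, with multiplicity two. Theorem~\ref{thm:main}~(i) gives the entropy limit. In polar coordinates, the distance in part (ii) becomes the distance between exponential laws with means $1+\alpha\lambda$ and $1$, which is the stated expression.
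\end{proof}

\section{Main ingredients for the proof of Theorem~\ref{thm:main}}\label{sec:ingredients}

We now prove the three results used above. The first combines the cancellation found by Jabin and Wang \cite{jw} with Gross's device of a time-dependent exponent \cite{gross}.

\begin{proposition}\label{prop:Lp}
There is $p\in(1,2)$, independent of $N$, such that the following hold for $0\le s\le t\le T$.
\begin{enumerate}
\item[(i)] $\|R_N(t)\|_{L^p(Q_N)}\le2$.
\item[(ii)] $H_N(t)+\frac\nu2\int_s^tI_N(s')\dd s'\le H_N(s)+C(t-s)$.
\item[(iii)] $\|g_j(t)\|_p^2\le C^j\binom Nj^{-1}$ for $1\le j\le N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R=R_N$ and $Q=Q_N$, and let $\theta=(\theta_1,\ldots,\theta_N)$ with
\[
\theta_i:=\frac1{N-1}\sum_{l\ne i}\bar K(x_i,x_l).
\]
The densities $F_N$ and $Q$ solve Fokker--Planck equations whose drifts differ by $\theta$. Hence, for smooth $\Theta$,
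\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}\int\Theta(R)\,Q=\int\Theta''(R)\bigl(-\nu|\nabla R|^2+R\,\theta\cdot\nabla R\bigr)Q .
\end{equation}
Define
\[
W:=\frac1{2\nu}\sum_i|\theta_i|^2\quad\text{in (B)},
\qquad
W:=\Bigl|\sum_i\theta_i\cdot\nabla\log\rho(x_i)\Bigr|\quad\text{in (V)}.
\]
For $1\le p\le2$, we have
\begin{equation}\label{eq:W}
\int R^{p-2}\bigl(-\nu|\nabla R|^2+R\,\theta\cdot\nabla R\bigr)Q\le-\frac\nu2\int R^{p-2}|\nabla R|^2Q+\int R^pWQ .
\end{equation}
In (B) this is Young's inequality. In (V) it follows by writing $R^{p-1}\nabla R=p^{-1}\nabla R^p$ and integrating by parts, since $\dv_i\theta_i=0$.

We claim that
\begin{equation}\label{eq:Wq}
\|W\|_{L^q(Q)}\le Cq\qquad\text{for all }q\ge2 .
\end{equation}
In (B), condition on $x_i$ and apply Lemma~\ref{lem:moment} with $j=1$. This gives $\|\theta_i\|^2_{L^{2q}(Q)}\le Cq/N$, and the claim follows. In (V), we have $W=(N-1)^{-1}|\sum_{i<l}\phi(x_i,x_l)|$, with $\phi$ as in \eqref{eq:phi}. The function $\phi$ is bounded, because $\nabla\log\rho$ is Lipschitz. It is centered in each variable, because
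\[
\int\bar K(x,y)\rho(y)\dd y=0\qquad\text{and}\qquad\int\bar K(x,y)\cdot\nabla\rho(x)\dd x=0 .
\]
So \eqref{eq:Wq} follows from Lemma~\ref{lem:moment} with $j=2$.

By \eqref{eq:Wq}, there is a constant $\Lambda>0$ with $\int e^{W/\Lambda}Q\le e$. For $U\ge0$, write $\Ent(U):=\int U\log(U/\!\int UQ)\,Q$. The entropy inequality gives
\[
\int R^pWQ\le\Lambda\Bigl(\Ent(R^p)+\int R^pQ\Bigr).
\]
Take $p=p(t):=1+e^{-4\Lambda t}$. Then \eqref{eq:chain} and \eqref{eq:W} yield
\[
\frac{\mathrm d}{\mathrm dt}\log\|R\|_{L^{p}(Q)}
\le\Bigl(\frac{\dot p}{p^2}+\Lambda(p-1)\Bigr)\frac{\Ent(R^p)}{\int R^pQ}+\Lambda(p-1)
\le\Lambda e^{-4\Lambda t}.
\]
Since $R(0)=1$, the norm is at most $e^{1/4}$. This proves (i) with $p:=p(T)$, which is fixed from now on. Let $q$ be its conjugate exponent.

For (ii), use \eqref{eq:chain} with $\Theta(R)=R\log R$, and \eqref{eq:W} with exponent $1$. By (i) and \eqref{eq:Wq}, we have $\int RWQ\le2\|W\|_{L^q(Q)}\le C$.

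For (iii), let $f\in L^q(Q_j)$, and let $\bar f$ be obtained by centering $f$ in each variable. Then $\|\bar f\|_{L^q(Q_j)}\le2^j\|f\|_{L^q(Q_j)}$. By exchangeability, part (i) and Lemma~\ref{lem:moment},
\begin{align*}
\int fg_j=\int\bar fF_{N,j}
&=\binom Nj^{-1}\int R\sum_{i_1<\cdots<i_j}\bar f(x_{i_1},\ldots,x_{i_j})\,Q\\
&\le2^{j+1}(q-1)^{j/2}\binom Nj^{-1/2}\|f\|_{L^q(Q_j)} .
\end{align*}
By duality this bounds $\|u_j\|_{L^p(Q_j)}$, and (iii) follows because $\rho\le C$.
\end{proof}

\begin{theorem}\label{thm:corr}
For all $1\le j\le N$,
\[
\|g_j\|_\cE^2\le C^j\binom Nj^{-1}\le\Bigl(\frac{Cj}N\Bigr)^j .
\]
\end{theorem}

\begin{proof}
\emph{The hierarchy.} For $x=(x_1,\ldots,x_j)$, let $x^i$ and $x^{il}$ denote $x$ with the indicated coordinates removed. We claim that
\begin{equation}\label{eq:hier}
\partial_tg_j=\sum_i\bigl(\nu\Delta_ig_j-\dv_i(v(x_i)g_j)\bigr)
-\frac{N-j}{N-1}\sum_i\dv_i(J_i+J_i^+)-\frac1{N-1}\sum_{i\ne l}\dv_iJ_{il},
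\end{equation}
where all indices are at most $j$, $g_{N+1}:=0$, and
\begin{align*}
J_i&:=\rho(x_i)\int K(x_i,y)g_j(x^i,y)\dd y,\qquad
J_i^+:=\int K(x_i,y)g_{j+1}(x,y)\dd y,\\
J_{il}&:=\Pi_l\bigl[\bar K(x_i,x_l)(g_j+m_{il})\bigr],\\
m_{il}&:=\rho(x_i)g_{j-1}(x^i)+\rho(x_l)g_{j-1}(x^l)+\rho(x_i)\rho(x_l)g_{j-2}(x^{il}).
\end{align*}
To see this, take smooth functions $\varphi_1,\ldots,\varphi_j$, and put $\bar\varphi_i:=\varphi_i-\int\varphi_i\rho_t$. Then
\[
\int(\varphi_1\otimes\cdots\otimes\varphi_j)\,g_j=\E\prod_{i\le j}\bar\varphi_i(X^i_t).
\]
Differentiate in $t$, and split the drift of $X^i$ as $v(X^i)+\theta_i$. The diffusion, the drift $v$ and the derivative of the centering constants produce the first sum in \eqref{eq:hier}. What remains is
\[
\frac1{N-1}\sum_{i\le j}\ \sum_{l\le N,\,l\ne i}\E\Bigl[\bar K(X^i,X^l)\cdot\nabla\varphi_i(X^i)\prod_{n\le j,\,n\ne i}\bar\varphi_n(X^n)\Bigr].
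\]
If $l>j$, the integrand is centered in every variable except $x_i$. We may therefore replace $F_{N,j+1}$ by
\[
\prod_{n\ne i}\Pi_n\,F_{N,j+1}=g_{j+1}(x,y)+\rho(x_i)g_j(x^i,y).
\]
This function has integral zero in $y$, so $\bar K$ may be replaced by $K$. These $N-j$ values of $l$ give $J_i+J_i^+$. If $l\le j$, we may replace $F_{N,j}$ by $\prod_{n\ne i,l}\Pi_n\,F_{N,j}=g_j+m_{il}$, and the centering of $\varphi_l$ produces the operator $\Pi_l$. This proves \eqref{eq:hier}.

\smallskip
\emph{An energy inequality.} Put
\[
\cM_j:=\|g_j\|_2^2,\qquad\cD_j:=\|\nabla_1g_j\|_2^2,\qquad
\cZ_j:=\Bigl\|\int K(x_1,y)g_j(x_1,\ldots,x_{j-1},y)\dd y\Bigr\|_2^2,
\]
with $\cM_0=1$ and $\cM_{-1}=\cD_0=\cZ_1=\cZ_{N+1}=0$. By Lemma~\ref{lem:kernel}~(ii),
\begin{equation}\label{eq:Z}
\cZ_j\le\delta\cD_j+C\log(2/\delta)\cM_j,\qquad0<\delta\le1 .
\end{equation}
We have $\|J_i^+\|_2^2=\cZ_{j+1}$, and $\|J_i\|_2^2\le C\cM_j$ by Lemma~\ref{lem:kernel}~(i). Next, since $\int\bar K(x,y)\rho(y)\dd y=0$,
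\begin{equation}\label{eq:Jil}
\begin{aligned}
J_{il}={}&K(x_i,x_l)(g_j+m_{il})-v(x_i)(g_j+m_{il})\\
&-\rho(x_l)\int K(x_i,x_l)\bigl(g_j+\rho(x_i)g_{j-1}(x^i)\bigr)\dd x_l .
\end{aligned}
\end{equation}
The last two terms have squared $L^2$ norm at most $C(\cZ_j+\cM_j+\cM_{j-1}+\cM_{j-2})$. In model (B), the same is true of the first term. In model (V), we pair the first term with $\nabla_ig_j$ and apply Lemma~\ref{lem:kernel}~(iii) in the variable $x_i$. The contribution of $g_j$ vanishes, and that of $m_{il}$ is at most $C\cD_j^{1/2}(\|m_{il}\|_2+\|\nabla_im_{il}\|_2)$. Since $\rho$ is smooth in model (V), we obtain in both models
\[
\Bigl|\int J_{il}\cdot\nabla_ig_j\Bigr|\le C\cD_j^{1/2}\bigl(\cZ_j+\cM_j+\cD_{j-1}+\cM_{j-1}+\cM_{j-2}\bigr)^{1/2}.
\]
Now test \eqref{eq:hier} against $2g_j$. The Laplacian contributes $-2\nu j\cD_j$, and $(j-1)/(N-1)\le j/N$. Apply Young's inequality, and absorb $\cZ_j$ by \eqref{eq:Z} with a small fixed $\delta$. This gives
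\begin{equation}\label{eq:energy}
\dot\cM_j\le-\nu j\cD_j+Cj\Bigl[\cM_j+\Bigl(1-\frac jN\Bigr)^2\cZ_{j+1}+\frac{j^2}{N^2}\bigl(\cD_{j-1}+\cM_{j-1}+\cM_{j-2}\bigr)\Bigr].
\end{equation}

\smallskip
\emph{Summing over $j$.} Let $\sigma=\sigma_0e^{-\omega t}$, where $\sigma_0\in(0,1/2]$ and $\omega>0$ will be chosen below. Until they are chosen, constants do not depend on them. Set
\[
w_j:=\sigma^j\binom Nj\qquad\text{and}\qquad z_j:=\frac j{\sigma N}.
\]
These weights satisfy
\[
\Bigl(1-\frac jN\Bigr)w_j=z_{j+1}w_{j+1},\qquad
\frac jN\,w_j\le\sigma w_{j-1},\qquad
\frac{j^2}{N^2}\,w_j\le2\sigma^2w_{j-2}\quad(j\ge2).
\]
Multiply \eqref{eq:energy} by $w_j$, sum over $1\le j\le N$, and shift indices. The terms containing $\cD_{j-1}$ contribute at most $C\sigma\sum_jjw_j\cD_j$. This is at most $\frac\nu4\sum_jjw_j\cD_j$ if $\sigma_0$ is small. The terms containing $\cZ_{j+1}$ contribute at most $C\sum_jjw_jz_j\cZ_j$. We bound $\cZ_j$ by \eqref{eq:Z}, with $\delta$ a small multiple of $(1+z_j)^{-1}$, which uses another quarter of the dissipation. Since $\dot w_j=-\omega jw_j$, we arrive at
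\begin{equation}\label{eq:summed}
\frac{\mathrm d}{\mathrm dt}\sum_{j=1}^Nw_j\cM_j+\frac\nu4\sum_{j=1}^Njw_j\cD_j\le C+\sum_{j=1}^Njw_j\mathcal B_j,
\end{equation}
where, for some constant $C_1$,
\[
\mathcal B_j:=\bigl(C_1(1+z_j)\log(2+z_j)-\omega\bigr)\cM_j-\frac\nu4\cD_j .
\]
Choose $\omega:=3C_1$, so that $\mathcal B_j\le0$ whenever $j\le\sigma N$. Put $\tau:=\sigma/\log(1/\sigma)\le1$. Since $z_j\le1/\sigma$, for every $j$ we have
\begin{equation}\label{eq:Bj}
\mathcal B_j\le\frac C\tau\,\cM_j-\frac\nu4\cD_j .
\end{equation}

\smallskip
\emph{The large values of $j$.} We claim that, if $\sigma_0$ is small enough, then
\begin{equation}\label{eq:claim}
\mathcal B_j>0\quad\Longrightarrow\quad w_j\cM_j\le2^{-j}.
\end{equation}

In model (B), $F_{N,j}$ solves a Fokker--Planck equation in which the drift of each particle is bounded by $\|K\|_\infty$. Testing it against $4F_{N,j}^3$ gives
\[
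\frac{\mathrm d}{\mathrm dt}\int F_{N,j}^4\le\frac{3j\|K\|_\infty^2}\nu\int F_{N,j}^4 .
\]
Hence $\|g_j\|_4\le C^j$. By H\"older's inequality and Proposition~\ref{prop:Lp}~(iii),
\[
\cM_j\le\|g_j\|_1^{2/3}\|g_j\|_4^{4/3}\le C^j\binom Nj^{-1/3}.
\]
If $\mathcal B_j>0$, then $j>\sigma N$, and so $\binom Nj\le(e/\sigma)^j$. Therefore $w_j\cM_j\le(C\sigma^{1/3})^j$, which proves \eqref{eq:claim}.

In model (V), if $\mathcal B_j>0$, then \eqref{eq:Bj} gives $\tau\|\nabla g_j\|_2^2=\tau j\cD_j\le Cj\cM_j$. Put $\kappa:=2/p-1$. Lemma~\ref{lem:nash} and Proposition~\ref{prop:Lp}~(iii) yield
\[
w_j\cM_j\le w_j\,(C\tau^{-\kappa})^j\|g_j\|_p^2\le\bigl(C\sigma^{1-\kappa}\log^\kappa(1/\sigma)\bigr)^j .
\]
Since $p>1$, we have $\kappa<1$, and \eqref{eq:claim} follows. This is the step that requires an exponent strictly larger than $1$, and it needs no condition on the viscosity.

Now fix $\sigma_0$. By \eqref{eq:Bj} and \eqref{eq:claim}, the right side of \eqref{eq:summed} is at most $C+C\tau^{-1}\sum_jj2^{-j}$. This is bounded on $[0,T]$, uniformly in $N$. We also have $\cM_j(0)=0$ for $j\ge1$, and $w_j\ge(\sigma_0e^{-\omega T})^j\binom Nj$. Integrating \eqref{eq:summed} in time proves the theorem.
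\end{proof}

\begin{proposition}\label{prop:limit}
Let $\Gamma_j$ be the sum, over all pairings of $\{1,\ldots,j\}$, of the product of $\gamma(x_i,x_l)$ over the pairs $\{i,l\}$. Thus $\Gamma_0=1$, and $\Gamma_j=0$ for odd $j$. The following hold.
\begin{enumerate}
\item[(i)] For each fixed $j$, $\|N^{j/2}g_j-\Gamma_j\|_\cE=O(N^{-1/2})$.
\item[(ii)] $\|Ng_1-\beta\|_\cE=O(N^{-1/2})$.
\item[(iii)] Under $F_N(t)$, the finite-dimensional laws of $(\eta_N(\varphi))_{\varphi\in L^2_0(\rho_t)}$ converge to those of a centered Gaussian process with covariance $I+\cC_t$. Moreover, $\lambda_n>-1$ for all $n$.
\end{enumerate}
\end{proposition}

The CLT in (iii) is known \cite{sznitman84,st,wzz}. We include a short proof, because we need the covariance in this form.

\begin{proof}
In the proof of (i), constants may depend on $j$. By Theorem~\ref{thm:corr}, $G_j:=N^{j/2}g_j$ is bounded in $\|\cdot\|_\cE$. Multiply \eqref{eq:hier} by $N^{j/2}$, and estimate its terms in $L^2([0,T];H^{-1})$ using Lemma~\ref{lem:kernel} and \eqref{eq:Jil}.

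Replacing the coefficient $(N-j)/(N-1)$ of $J_i$ by $1$ costs $O(N^{-1})$. The terms $J_i^+$ contribute $O(N^{-1/2})$. Within $J_{il}$, the terms containing $g_j$ and $g_{j-1}$ contribute $O(N^{-1})$ and $O(N^{-1/2})$, respectively. On the term containing $g_{j-2}$, the operator $\Pi_l$ acts as the identity. Consequently,
\[
\Bigl(\partial_t-\sum_i\cL_{x_i}\Bigr)G_j=\sum_{i<l}\mathfrak s(x_i,x_l)\,G_{j-2}(x^{il})+O(N^{-1/2}).
\]
By \eqref{eq:gamma} and the product rule, the functions $\Gamma_j$ solve the same system without the error term, and they have the same initial values. Since $\mathfrak s_t$ is bounded in $H^{-1}$, part (i) follows from \eqref{eq:lions} by induction on $j$. In particular, $\gamma$ is symmetric and has integral zero in each variable.

For $j=1$, equation \eqref{eq:hier} reads
\[
\partial_t(Ng_1)=\cL(Ng_1)-\dv\int K(\cdot,y)G_2(\cdot,y)\dd y .
\]
Part (ii) follows from (i), Lemma~\ref{lem:kernel}~(ii) and \eqref{eq:lions}.

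For (iii), Proposition~\ref{prop:Lp}~(i) and H\"older's inequality give, for every measurable set $A$,
\begin{equation}\label{eq:contig}
\int_AF_N\le2\Bigl(\int_AQ_N\Bigr)^{1-1/p}.
\end{equation}
Let $\varphi\in L_0^2(\rho_t)$ be bounded. Then
\[
\int\prod_{l\le N}\Bigl(1+\frac{\mathrm i\varphi(x_l)}{\sqrt N}\Bigr)F_N=\sum_{j=0}^N\binom Nj\Bigl(\frac{\mathrm i}{\sqrt N}\Bigr)^j\int\varphi^{\otimes j}g_j .
\]
By Theorem~\ref{thm:corr}, the $j$th term is at most $(C\|\varphi\|_\infty)^j/\sqrt{j!}$ in absolute value. By (i) and dominated convergence, the sum tends to $\exp(-\frac12\langle\varphi,\cC_t\varphi\rangle_{L^2(\rho_t)})$. The product on the left is uniformly bounded, and it equals
\[
\exp\Bigl(\mathrm i\eta_N(\varphi)+\frac1{2N}\sum_l\varphi(x_l)^2+O(N^{-1/2})\Bigr).
\]
By \eqref{eq:contig}, the average $N^{-1}\sum_l\varphi(x_l)^2$ tends to $\int\varphi^2\rho_t$ in probability under $F_N$. Hence
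\[
\int e^{\mathrm i\eta_N(\varphi)}F_N\rightarrow\exp\bigl(-\tfrac12\langle\varphi,(I+\cC_t)\varphi\rangle_{L^2(\rho_t)}\bigr).
\]
This extends to all $\varphi\in L_0^2(\rho_t)$ by approximation, using \eqref{eq:contig} and Chebyshev's inequality under $Q_N$. The Cram\'er--Wold device gives the CLT, and in particular $1+\lambda_n\ge0$. If $1+\lambda_n=0$, then $\eta_N(f_n)\to0$ in probability under $F_N$. But $\eta_N(f_n)$ is asymptotically standard Gaussian under $Q_N$, so this contradicts \eqref{eq:contig}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{alf} \emph{Approximate Liouville flow method for mean field}. Preprint, arXiv:2612.40996.

\bibitem{aronson} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968).

\bibitem{bz} G.~Ben Arous and O.~Zeitouni. Increasing propagation of chaos for mean field models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 35 (1999).

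\bibitem{bdj} D.~Bresch, M.~Duerinckx and P.-E. Jabin. A duality method for mean-field limits with singular interactions. arXiv:2402.04695.

\bibitem{dj} M.~Duerinckx and P.-E. Jabin. Correlation estimates for Brownian particles with singular interactions. Preprint (2025).

\bibitem{dm} E.~B. Dynkin and A.~Mandelbaum. Symmetric statistics, Poisson point processes, and multiple Wiener integrals. \emph{Ann. Statist.} 11 (1983).

\bibitem{fhm} N.~Fournier, M.~Hauray and S.~Mischler. Propagation of chaos for the 2D viscous vortex model. \emph{J. Eur. Math. Soc.} 16 (2014).

\bibitem{gls} N.~Gantert, M.~L\"owe and K.~Schnappinger. When does propagation of chaos in the critical Curie--Weiss model stop? arXiv:2609.02464.

\bibitem{gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975).

\bibitem{hcr} E.~Hess-Childs and K.~Rowan. Higher-order propagation of chaos in $L^2$ for interacting diffusions. \emph{Probab. Math. Phys.} 6 (2025).

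\bibitem{jw} P.-E. Jabin and Z.~Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.} 214 (2018).

\bibitem{jklm} J.~Jalowy, Z.~Kabluchko, M.~L\"owe and A.~Marynych. When does the chaos in the Curie--Weiss model stop to propagate? arXiv:2307.05335.

\bibitem{lacker18} D.~Lacker. On a strong form of propagation of chaos for McKean--Vlasov equations. \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{lacker} D.~Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.} 4 (2023).

\bibitem{lm} J.-L. Lions and B.~Malgrange. Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques. \emph{Math. Scand.} 8 (1960).

\bibitem{nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958).

\bibitem{osada} H.~Osada. Propagation of chaos for the two dimensional Navier--Stokes equation. \emph{Proc. Japan Acad. Ser. A} 62 (1986).

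\bibitem{pps} T.~Paul, M.~Pulvirenti and S.~Simonella. On the size of chaos in the mean field dynamics. \emph{Arch. Ration. Mech. Anal.} 231 (2019).

\bibitem{rio} E.~Rio. Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} 22 (2009).

\bibitem{rv} H.~Rubin and R.~A. Vitale. Asymptotic distribution of symmetric statistics. \emph{Ann. Statist.} 8 (1980).

\bibitem{st} T.~Shiga and H.~Tanaka. Central limit theorem for a system of Markovian particles with mean field interactions. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985).

\bibitem{simon} B.~Simon. \emph{Trace Ideals and Their Applications}, second edition. American Mathematical Society, 2005.

\bibitem{sznitman84} A.-S. Sznitman. Nonlinear reflecting diffusion process, and the propagation of chaos and fluctuations associated. \emph{J. Funct. Anal.} 56 (1984).

\bibitem{sznitman91} A.-S. Sznitman. Topics in propagation of chaos. In \emph{Lecture Notes in Math.} 1464, Springer, 1991.

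\bibitem{tdm} \emph{Tensorization defect in meanfield regimes}. Preprint, arXiv:2612.18937.

\bibitem{wang} S.~Wang. Sharp local propagation of chaos for mean field particles with $W^{-1,\infty}$ kernels. arXiv:2403.13161.

\bibitem{wzz} Z.~Wang, X.~Zhao and R.~Zhu. Gaussian fluctuations for interacting particle systems with singular kernels. \emph{Arch. Ration. Mech. Anal.} 247 (2023).

\bibitem{wente} H.~C. Wente. An existence theorem for surfaces of constant mean curvature. \emph{J. Math. Anal. Appl.} 26 (1969).

\bibitem{xie} P.~Xie. Uniform-in-time estimates on the size of chaos for interacting particle systems. arXiv:2411.15406.

\end{thebibliography}

\appendix

\section{Some analytic results}\label{app:A}

This appendix contains the kernel estimates and the regularity facts used above. Part (iii) of the first lemma is a form of Wente's inequality \cite{wente}.

\begin{lemma}\label{lem:kernel}
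The following assertions hold.
\begin{enumerate}
\item[(i)] In both models, the integral operator with kernel $K$ is bounded on $L^2(\T^d)$ and on $L^\infty(\T^d)$.
\item[(ii)] In both models, for $0<\delta\le1$ and $m\in H^1(\T^d)$,
\[
\sup_x\Bigl|\int K(x,y)m(y)\dd y\Bigr|^2\le\delta\|\nabla m\|_2^2+C\log(2/\delta)\|m\|_2^2 .
\]
\item[(iii)] For smooth functions $m,u$ on $\T^2$ and every $y$,
\[
\Bigl|\int m(x)\,S(x-y)\cdot\nabla u(x)\dd x\Bigr|\le C\bigl(\|m\|_2+\|\nabla m\|_2\bigr)\|\nabla u\|_2 .
\]
The integral therefore extends to a continuous bilinear form on $H^1$. This form vanishes when $m=u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate for bounded $K$. In model (V), part (i) holds because $S\in L^1$. For (ii), note that $\widehat S(0)=0$ and $|\widehat S(n)|\le C/|n|$. Splitting the Fourier series at $|n|=L\ge1$ and using the Cauchy--Schwarz inequality gives
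\[
\|S*m\|_\infty\le C\sqrt{\log(2L)}\,\|m\|_2+CL^{-1}\|\nabla m\|_2 .
\]
Now take $L$ to be a large multiple of $\delta^{-1/2}$.

For (iii), take $y=0$ and use polar coordinates $(r,\vartheta)$. Up to a bounded function, $S$ equals $\zeta(r)x^\perp/(2\pi r^2)$, where $0\le\zeta\le1$ is a cutoff near the origin. The corresponding part of the integral is
\[
\frac1{2\pi}\iint\zeta(r)\,\frac{m\,\partial_\vartheta u}{r^2}\,r\dd\vartheta\dd r .
\]
It does not change if we subtract from $m$ its mean over each circle. The Poincar\'e inequality on circles then bounds it by $\|\nabla m\|_2\|\nabla u\|_2$. The last assertion follows from $\dv S=0$ and density.
\end{proof}

In model (V), all integrals of the type in (iii) are understood through this extension.

\begin{lemma}\label{lem:reg}
In both models, \eqref{eq:sde} and \eqref{eq:mv} have unique solutions. The densities $\rho$ and $F_N$ belong to $\cE$ and are bounded above and below by positive constants on $[0,T]$, where the constants for $F_N$ depend on $N$. In model \textnormal{(V)}, $\rho$ is smooth.
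\end{lemma}

\begin{proof}
In model (B), weak existence and uniqueness follow from Girsanov's theorem; see \cite{lacker18} for \eqref{eq:mv}. Both densities solve linear Fokker--Planck equations with bounded drift and bounded initial data, so they belong to $\cE$. The fundamental solutions of such equations satisfy two-sided Gaussian bounds on $[0,T]$ \cite{aronson}, and these give the pointwise bounds.

In model (V), the assertions about $\rho$ are the classical global regularity of the two-dimensional Navier--Stokes equation and the maximum principle. The function $\sum_{i<l}G(x_i-x_l)$ is bounded below, is invariant under the drift, and has constant Laplacian away from the diagonals. Along \eqref{eq:sde} it is therefore a local martingale plus a linear function of time, and it stays finite on $[0,T]$. Hence the particles almost surely do not collide, and \eqref{eq:sde} is well posed.

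Now replace $G$ by $\chi(G)$, where $\chi$ is smooth, $0\le\chi'\le1$, $\chi(z)=z$ for $z\le L$, and $\chi$ is eventually constant. The resulting drift is smooth and divergence free. Its densities obey the maximum principle and the energy identity, uniformly in $L$. As $L\to\infty$ they converge to $F_N$ in $L^1$, because there are no collisions. This gives the pointwise bounds and $F_N\in L^2([0,T];H^1)$. Finally, Lemma~\ref{lem:kernel}~(iii) gives $\partial_tF_N\in L^2([0,T];H^{-1})$.
\end{proof}

Marginals and tensor products of functions in $\cE$ belong to $\cE$, so $g_j\in\cE$. For bounded functions in $\cE$, the chain rule for integrals of smooth functions of them follows by spatial mollification. This justifies \eqref{eq:chain} and the energy computations of Section~\ref{sec:ingredients}.

By Lemma~\ref{lem:kernel}~(i), $\cL-\nu\Delta$ is bounded from $L^2$ to $H^{-1}$, uniformly in time. Hence, for fixed $j$, the equation $\partial_tg=\sum_{i\le j}\cL_{x_i}g+f$ with $g(0)=0$ has a unique solution in $\cE$ for each $f\in L^2([0,T];H^{-1})$. The standard energy estimate gives
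\begin{equation}\label{eq:lions}
\|g\|_\cE\le C_j\|f\|_{L^2([0,T];H^{-1})}.
\end{equation}
The source $\mathfrak s_t$ is bounded in $H^{-1}$. In (B) it is the divergence of a bounded field, and in (V) it is a bounded function by \eqref{eq:phi}. Together with Lemma~\ref{lem:kernel}~(ii), this shows that \eqref{eq:gamma} defines $\gamma$ and $\beta$ uniquely in $\cE$.

The last lemma of this appendix is a version of Nash's inequality \cite{nash} with explicit dependence on the number of variables.

\begin{lemma}\label{lem:nash}
Let $1\le p\le2$, $\kappa=2/p-1$ and $0<\tau\le1$. Every nonzero $g\in H^1((\T^2)^j)$ satisfies
\[
\|g\|_2^2\le\exp\Bigl(\frac{2\tau\|\nabla g\|_2^2}{\|g\|_2^2}\Bigr)\,(C\tau^{-\kappa})^j\,\|g\|_p^2 .
\]
\end{lemma}

\begin{proof}
Jensen's inequality on the Fourier side gives
\[
\|e^{\tau\Delta}g\|_2^2\ge\|g\|_2^2\exp\bigl(-2\tau\|\nabla g\|_2^2/\|g\|_2^2\bigr).
\]
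Define $r$ by $1-1/r=1/p-1/2$. The heat kernel on $\T^2$ has $L^r$ norm at most $C\tau^{-\kappa/2}$, and the heat kernel on $(\T^2)^j$ is its $j$th tensor power. Young's convolution inequality gives $\|e^{\tau\Delta}g\|_2\le(C\tau^{-\kappa/2})^j\|g\|_p$.
\end{proof}

\section{Estimates for symmetric statistics}

Here $x_1,\ldots,x_N$ are i.i.d.\ with density $\rho$.

\begin{lemma}\label{lem:moment}
Let $q\ge2$, and let $f\in L^q(Q_j)$ be centered in each variable. Then
\[
\Bigl\|\sum_{1\le i_1<\cdots<i_j\le N}f(x_{i_1},\ldots,x_{i_j})\Bigr\|_{L^q(Q_N)}^2\le(q-1)^j\binom Nj\|f\|_{L^q(Q_j)}^2 .
\]
\end{lemma}

\begin{proof}
Martingale differences $D_n$ satisfy $\|\sum_nD_n\|_{L^q}^2\le(q-1)\sum_n\|D_n\|_{L^q}^2$ for $q\ge2$ \cite{rio}. We argue by induction on $j$, the case $j=0$ being trivial. Let $D_n$ be the sum of the terms with $i_j=n$. These are martingale differences. Applying the induction hypothesis conditionally on $x_n$ gives
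\[
\|D_n\|_{L^q}^2\le(q-1)^{j-1}\binom{n-1}{j-1}\|f\|_{L^q(Q_j)}^2 .
\]
Since $\sum_{n\le N}\binom{n-1}{j-1}=\binom Nj$, the lemma follows.
\end{proof}

Finally, we state the limit theorem of Rubin and Vitale \cite{rv} and Dynkin and Mandelbaum \cite{dm} in the form that we use.

\begin{lemma}[\cite{rv,dm}]\label{lem:hermite}
Let $e_0=1,e_1,e_2,\ldots$ be an orthonormal basis of $L^2(\rho)$. For a sequence $\bm m=(m_1,m_2,\ldots)$ of nonnegative integers with $\sum_nm_n\le N$, let $E_{N,\bm m}$ be the sum of the products $\prod_{i\le N}e_{n_i}(x_i)$ in which each index $n\ge1$ occurs exactly $m_n$ times, normalized to have norm one in $L^2(Q_N)$. These functions form an orthonormal basis of the symmetric functions in $L^2(Q_N)$, and they include the linear statistics $\eta_N(e_n)$. As $N\to\infty$, jointly for any finite set of fixed sequences $\bm m$,
\[
E_{N,\bm m}\xrightarrow{\mathrm d}\prod_{n\ge1}\frac{\mathrm{He}_{m_n}(\xi(e_n))}{\sqrt{m_n!}},
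\]
where $\mathrm{He}_m$ is the monic Hermite polynomial of degree $m$ for the standard Gaussian law, and $\xi$ is isonormal on $L^2_0(\rho)$.
\end{lemma}

\end{document}
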